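\documentclass[a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\EE{\mathcal{E}}
\def\bs{\backslash}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Homology growth and cheap rebuilding of inner-amenable groups in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Betti number gradients over all fields and the log-torsion gradients of residually finite inner-amenable groups vanish in every degree and along every Farber sequence, assuming only the usual finiteness properties. This answers a question of Uschold. Virtually torsion-free such groups of type $F_\alpha$ have the cheap $\alpha$-rebuilding property, provided that their amenable subgroups are elementary amenable. In the presence of torsion, already the cheap $1$-rebuilding property can fail, for amenable as well as for non-amenable groups. The positive results rest on a structure theorem that attaches large amenable subgroups to the simplices of a classifying space.
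\end{abstract}

\section{Introduction}

Lück's approximation theorem \cite{Lueck} computes the $\ell^2$-Betti numbers of a residually finite group $\Gamma$ of type $F_\infty$ from the rational Betti numbers of the subgroups $\Gamma_i$ in a residual chain. More generally, for a Farber sequence $(\Gamma_i)_{i\in\N}$ and a field $\K$, one can study the growth of
\[
 \frac{\dim_\K H_n(\Gamma_i,\K)}{[\Gamma:\Gamma_i]}
 \quad\text{and}\quad
 \frac{\log|H_n(\Gamma_i,\Z)_{\mathrm{tors}}|}{[\Gamma:\Gamma_i]}.
\]
The $\ell^2$-Betti numbers do not control these quantities. Avramidi, Okun and Schreve \cite{AOS} found right-angled Artin groups whose $\ell^2$-Betti numbers all vanish, but which have positive $\F_2$-homology growth and positive torsion growth.

A criterion for the vanishing of both quantities is the cheap $\alpha$-rebuilding property of Abért, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG}. It requires that, for every $T$, the number of cells of $B\Gamma_i$ up to dimension $\alpha$ can eventually be reduced by a factor of order $T$, using maps whose norms are polynomial in $T$. The definitions are given in Appendix~\ref{sec:careb}. We study these notions for the following groups.

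\begin{defi}[inner amenability, {\cite[Definition~0.7]{TD20}}]
A countable group $\Gamma$ is \emph{inner-amenable} if it carries a mean (a finitely additive probability measure on all subsets) that is invariant under conjugation and vanishes on singletons.
\end{defi}

Examples are infinite amenable groups and groups with infinite centre. Uschold proved that finitely generated, virtually torsion-free, residually finite groups that are inner-amenable but not amenable have the cheap $1$-rebuilding property, and deduced vanishing of homology growth in degree~$1$ \cite[Theorem~1.2, Corollary~1.3]{Uschold}. He asked whether, for virtually torsion-free inner-amenable groups, the rebuilding property \cite[Question~1.4]{Uschold} or at least the vanishing \cite[Question~1.5]{Uschold} holds in higher degrees.

\subsection*{Main results}

We answer the second question positively, with no assumption on torsion.

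\begin{thm}[Theorems~\ref{thm:structure} and~\ref{thm:growth}]\label{thm:main:growth}
Let $\Gamma$ be a residually finite, inner-amenable group, let $(\Gamma_i)_{i\in\N}$ be a Farber sequence, and let $n\in\N$.
\begin{enumerate}[(1)]
\item If $\Gamma$ is of type $F_n$, then the groups $\Gamma_i$ have classifying spaces with $o([\Gamma:\Gamma_i])$ cells of dimension at most $n$.
\item If $\Gamma$ is of type $FP_n$, then, uniformly over all fields $\K$,
\[
 \lim_{i\to\infty}\frac{\dim_\K H_n(\Gamma_i,\K)}{[\Gamma:\Gamma_i]}=0.
\]
\item If $\Gamma$ is of type $FP_{n+1}$, then
\[
 \lim_{i\to\infty}\frac{\log|H_n(\Gamma_i,\Z)_{\mathrm{tors}}|}{[\Gamma:\Gamma_i]}=0.
\]
\end{enumerate}
\end{thm}

The closest earlier result in higher degrees is the recent theorem of Tucker-Drob that all $\ell^2$-Betti numbers of countable inner-amenable groups vanish \cite{TD26}; degree~$1$ is due to Chifan, Sinclair and Udrea \cite{CSU} and to Ozawa. That theorem does not need residual finiteness. By approximation, it gives (2) in characteristic zero for groups of type $F_{n+1}$. Its proof uses von Neumann dimensions and does not address positive characteristic or torsion.

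For $n=1$, part (1) recovers the vanishing of the rank gradient \cite[Corollary~7]{TD20}. For amenable groups, vanishing of torsion growth is due to Kar, Kropholler and Nikolov \cite{KKN}; see also \cite{LLMSU24,LLMSU25}. The solvable examples in \cite{KKN} show that (3) fails for $n=1$ if $\Gamma$ is only finitely generated.

For the first question, we obtain a positive answer under a condition on amenable subgroups.

\begin{thm}[Theorem~\ref{thm:careb}]\label{thm:main:careb}
Let $\alpha\ge1$ and let $\Gamma$ be a virtually torsion-free, residually finite, inner-amenable group of type $F_\alpha$. Suppose that every finitely generated, torsion-free, amenable subgroup of $\Gamma$ is elementary amenable. Then $\Gamma$ has the cheap $\alpha$-rebuilding property.
\end{thm}

This extends Uschold's result for right-angled Artin groups \cite[Proposition~1.6]{Uschold}.

\begin{cor}
Let $\alpha\ge1$. Every inner-amenable group of type $F_\alpha$ that is linear in characteristic zero has the cheap $\alpha$-rebuilding property.
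\end{cor}

\begin{proof}
The hypotheses of Theorem~\ref{thm:main:careb} hold by Malcev's theorem, Selberg's lemma and the Tits alternative.
\end{proof}

In view of Theorem~\ref{thm:main:growth}, one might expect that the rebuilding property needs no assumption on torsion either. This is false.

\begin{thm}[Examples~\ref{ex:amenable} and~\ref{ex:centre}]\label{thm:main:counter}
There are finitely generated, residually finite groups without the cheap $1$-rebuilding property that are
\begin{enumerate}[(1)]
\item infinite and elementary amenable, respectively
\item non-amenable with infinite centre, and hence inner-amenable.
\end{enumerate}
\end{thm}

Thus, virtual torsion-freeness cannot be dropped from Theorem~\ref{thm:main:careb} or from \cite[Theorem~1.2]{Uschold}. Part (1) also gives a negative answer, in degree~$1$, to the question whether amenable groups have the cheap rebuilding property \cite[Question~10.21]{ABFG}. We do not settle \cite[Question~1.4]{Uschold} for groups that contain a torsion-free amenable subgroup which is not elementary amenable; see Question~\ref{q:remaining}.

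\subsection*{Organisation of this article}

In Section~\ref{sec:inner}, we show that inner-amenable groups have large amenable systems. In Section~\ref{sec:collapse}, we use such systems to collapse finite coverings onto small complexes. Theorem~\ref{thm:main:growth} follows in Section~\ref{sec:growth}. Theorems~\ref{thm:main:careb} and~\ref{thm:main:counter} are proved in Sections~\ref{sec:app} and~\ref{sec:counter}, and Section~\ref{sec:outlook} contains a further application. One gluing argument is deferred to Appendix~\ref{sec:proofs}.

\section{Inner-amenable groups}\label{sec:inner}

All groups are countable. Maps and homotopies of (equivariant) CW complexes are taken to be cellular, and $|E|$ is the total number of cells of $E$. A \emph{$\Delta$-complex} is a semi-simplicial set, or its geometric realisation. If $\sigma$ is a $p$-simplex and $\emptyset\ne I\subseteq\{0,\dots,p\}$, we write $\sigma_I$ for the corresponding face.

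\begin{defi}[systems of subgroups]
Let $L$ be a cocompact free $\Gamma$-$\Delta$-complex. A \emph{system} on $L$ is a family $(A_\sigma)_\sigma$ of subgroups of $\Gamma$, indexed by the simplices of $L$, such that
\[
 A_{\gamma\sigma}=\gamma A_\sigma\gamma^{-1}\ \text{ for all }\gamma\in\Gamma,
 \qquad
 A_\sigma\subseteq A_\tau\ \text{ whenever $\tau$ is a face of $\sigma$.}
\]
We say that $\Gamma$ has \emph{large amenable systems} if every cocompact free $\Gamma$-CW complex admits a $\Gamma$-map to a cocompact free $\Gamma$-$\Delta$-complex $L$ with the following property: for every $N\in\N$, there is a system on $L$ of amenable subgroups that each have at least $N$ elements.
\end{defi}

\begin{remark}\label{rem:simplicial}
Choose a simplicial complex as a model for $B\Gamma$. Every cocompact free $\Gamma$-CW complex maps equivariantly to its universal covering, and hence to the preimage $L_0$ of a finite subcomplex $K$. The barycentric subdivision of $L_0$, with vertices ordered by dimension, is a cocompact free $\Gamma$-$\Delta$-complex. It therefore suffices to construct systems on subdivisions of such complexes $L_0$.
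\end{remark}

We need the following classical fact; see also \cite{TD20}.

\begin{lemma}\label{lemma:stabilisers}
If a non-amenable group $H$ acts on a set $X$ with an invariant mean $\mu$, then the stabiliser $H_x$ is non-amenable for $\mu$-almost all $x\in X$.
\end{lemma}

\begin{proof}
Otherwise, after restricting and renormalising $\mu$, all stabilisers are amenable. For a representative $x$ of each orbit, choose a left-invariant mean $\nu_x$ on $H_x\subseteq H$, and put $\nu_{hx}\coloneqq h_*\nu_x$. Then $\int\nu_x\,d\mu(x)$ is a left-invariant mean on $H$, a contradiction.
\end{proof}

The alternative between amenable subgroups and many commuting non-amenable subgroups in the next proof is modelled on Tucker-Drob's structure theorem \cite[Theorem~9]{TD20}. The new point is to make the choices coherently over a whole complex.

\begin{thm}[the structure of inner-amenable groups]\label{thm:structure}
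Inner-amenable groups have large amenable systems. The subgroups in these systems can be chosen to be finitely generated.
\end{thm}

\begin{proof}
Let $L_0\to K$ be as in Remark~\ref{rem:simplicial} and let $N\ge1$. We will find finitely generated subgroups $B_v$, indexed by the vertices of $L_0$, such that
\begin{equation}\label{eq:vertex}
 B_{\gamma v}=\gamma B_v\gamma^{-1},\qquad |B_v|\ge N,\qquad
 \langle B_v\mid v\in\sigma\rangle\text{ is amenable for each simplex }\sigma.
\end{equation}
This suffices: assigning $\langle B_v\mid v\in\sigma_0\rangle$ to the chain $\sigma_0\subset\dots\subset\sigma_p$ defines a system on the barycentric subdivision.

Number the vertices of $K$ by $1,\dots,q$ and choose lifts $v_1,\dots,v_q$. We only have to specify the groups $B_{v_i}$; the others are defined by conjugation. Let $m$ be an atomless conjugation-invariant mean on $\Gamma$. For $D\subseteq\Gamma^r$, put
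\[
 m^r(D)\coloneqq\int\cdots\int 1_D(g_1,\dots,g_r)\,dm(g_r)\cdots dm(g_1).
\]
The mean $m^r$ is invariant under conjugating each coordinate separately. Its projection to any $s$ of the coordinates, kept in their order, is $m^s$. As $m$ is atomless, almost every tuple has pairwise distinct entries.

\emph{Case 1: For every $r$, almost every $r$-tuple generates an amenable group.}
We write an element of $\Gamma^{qN}$ as $(x_1,\dots,x_q)$ with $x_i\in\Gamma^N$. A simplex of $L_0$ has vertices $\gamma_0v_{i_0},\dots,\gamma_pv_{i_p}$ with $i_0<\dots<i_p$, because $K$ is a simplicial complex. The tuple
\[
 (\gamma_0x_{i_0}\gamma_0^{-1},\dots,\gamma_px_{i_p}\gamma_p^{-1})
\]
has distribution $m^{(p+1)N}$, so it generates an amenable group almost surely. There are only finitely many orbits of simplices. Hence, for almost all $(x_1,\dots,x_q)$, the groups $B_{v_i}\coloneqq\langle x_i\rangle$ satisfy \eqref{eq:vertex}.

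\emph{Case 2: For some $r$, the set $X$ of $r$-tuples that generate a non-amenable group has $m^r(X)>0$.}
Renormalising gives a mean $\mu$ on $X$ that is invariant under simultaneous conjugation. The stabiliser of $x\in X$ is the centraliser of $\langle x\rangle$.

If $i$ and $j$ are adjacent in $K$, let $\gamma_{ij}$ be the unique element such that $v_i$ and $\gamma_{ij}v_j$ are adjacent in $L_0$. Put $\gamma_{ii}\coloneqq1$, and note that $\gamma_{ji}=\gamma_{ij}^{-1}$. Fix an $N$-to-one map $i\colon\{1,\dots,qN\}\to\{1,\dots,q\}$. Call $a\ne b$ \emph{linked} if $i(a)$ and $i(b)$ are equal or adjacent. We claim that there are non-amenable subgroups $H_1,\dots,H_{qN}$ with
\begin{equation}\label{eq:commute}
 \bigl[H_a,\ \gamma_{i(a)i(b)}H_b\gamma_{i(a)i(b)}^{-1}\bigr]=1
 \qquad\text{for all linked }a,b.
\end{equation}
Suppose that $H_1,\dots,H_{b-1}$ have been found. By Lemma~\ref{lemma:stabilisers} and the invariance of $\mu$, almost every $x\in X$ has the following property: for each $a<b$ linked to $b$, the centraliser of $\gamma_{i(a)i(b)}\langle x\rangle\gamma_{i(a)i(b)}^{-1}$ in $H_a$ is non-amenable. Choose such an $x$, replace these $H_a$ by these centralisers, and put $H_b\coloneqq\langle x\rangle$. Shrinking the groups preserves the earlier relations, so the claim follows by induction.

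Choose $h_a\in H_a$ outside the centre of $H_a$, and put $B_{v_j}\coloneqq\langle h_a\mid i(a)=j\rangle$. If $a\ne b$ and $i(a)=i(b)$, then $h_b$ centralises $H_a$ and $h_a$ does not. Thus $h_a\ne h_b$, and so $|B_{v_j}|\ge N$. By \eqref{eq:commute}, each $B_v$ is abelian and the groups at adjacent vertices commute. This proves \eqref{eq:vertex}.
\end{proof}

\section{Collapsing along amenable systems}\label{sec:collapse}

We move each simplex to a centre, chosen from a F\o lner set of its group. To make different simplices agree on their centres, we choose by minimal random label, as in min-wise hashing \cite{Broder}.

\begin{prop}[collapsing]\label{prop:collapse}
Let $L$ be a cocompact free $\Gamma$-$\Delta$-complex with $b$ orbits of simplices. Suppose that $L$ carries a system of amenable subgroups with at least $N\ge1$ elements each, and let $(\Gamma_i)_{i\in\N}$ be a Farber sequence. Then, for all large $i$, there is a $\Gamma_i$-map from $L$ to a free $\Gamma_i$-$\Delta$-complex $L_i'$ with
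\[
 |\Gamma_i\bs L_i'|\le\frac{4b}{\sqrt N}\cdot[\Gamma:\Gamma_i].
\]
\end{prop}

\begin{proof}
Let $d\coloneqq\dim L$ and $t\coloneqq N^{-1/2}$.

\emph{Step 1: F\o lner sets.}
We choose finite sets $F_\sigma\subseteq A_\sigma$ with $|F_\sigma|\ge N$ and $F_{\gamma\sigma}=\gamma F_\sigma\gamma^{-1}$ such that
\begin{equation}\label{eq:folner}
 \sum_{a\in F_\sigma}|aF_\tau\mathbin\triangle F_\tau|\le 2^{-d-1}\,t\,|F_\tau|
 \qquad\text{whenever $\tau$ is a proper face of $\sigma$.}
\end{equation}
We do so on orbit representatives, by downward induction on the dimension. A simplex $\tau$ is a proper face of only finitely many $\sigma$, and for these $F_\sigma\subseteq A_\tau$. If $A_\tau$ is finite, we take $F_\tau=A_\tau$. Otherwise, $A_\tau$ has arbitrarily large F\o lner sets.

The \emph{window} of $\sigma$ is the set of simplices $W(\sigma)\coloneqq F_\sigma\cdot\sigma$. We have $W(\gamma\sigma)=\gamma W(\sigma)$.

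\emph{Step 2: Centres.}
Write $\Lambda\coloneqq\Gamma_i$ and let $\pi\colon L\to\Lambda\bs L$ be the projection. Give the simplices of $\Lambda\bs L$ independent uniform labels in $[0,1]$, and pull these back to $L$. If $\pi$ is injective on $W(\sigma)$, let $c(\sigma)$ be the element of $W(\sigma)$ with the least label. Otherwise, put $c(\sigma)\coloneqq\sigma$. Almost surely, $c$ is a well-defined, $\Lambda$-equivariant and dimension-preserving self-map of the set of simplices.

\emph{Step 3: The quotient.}
For a $p$-simplex $\sigma$, consider the family
\[
 \Phi(\sigma)\coloneqq\bigl(c(\sigma_I)\bigr)_{\emptyset\ne I\subseteq\{0,\dots,p\}}.
\]
It determines $\Phi(\sigma_J)$ for every $J$. Hence, these families are the simplices of a $\Delta$-complex $L'_i$, and $\Phi\colon L\to L_i'$ is a $\Lambda$-map. The action on $L_i'$ is free, because an element that fixes $\Phi(\sigma)$ fixes $c(\sigma)$.

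\emph{Step 4: Counting.}
Call $\sigma$ \emph{regular} if $\pi$ is injective on $W(\sigma)$ and on $W(\tau)\cup W(a\tau)$ for all proper faces $\tau$ of $\sigma$ and all $a\in F_\sigma$. Fix an orbit representative $\sigma_0$. If $\gamma\sigma_0$ is not regular, then the coset $\Lambda\gamma$ is fixed by an element of a finite subset of $\Gamma\setminus\{1\}$ that is independent of $\gamma$ and $i$. By the Farber condition, for large $i$, the irregular simplices make up a proportion of at most $t$ of $\Lambda\bs L$.

Call a regular simplex $\sigma$ \emph{good} if
\begin{enumerate}[(a)]
\item the label of $c(\sigma)$ is at most $t$, and
\item $c(\sigma_I)=c\bigl(c(\sigma)_I\bigr)$ for every proper face $\sigma_I$.
\end{enumerate}
Let $\sigma$ be regular. Condition (a) fails with probability at most $(1-t)^N\le\exp(-1/t)\le t$. For a proper face $\tau$ and $a\in F_\sigma$, we have $c(\tau)\ne c(a\tau)$ exactly if the least label of $W(\tau)\cup W(a\tau)$ occurs outside the intersection of these two windows. This has probability
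\[
 \frac{|aF_\tau\mathbin\triangle F_\tau|}{|aF_\tau\cup F_\tau|}.
\]
Since $c(\sigma)=a\sigma$ for some $a\in F_\sigma$, the union bound and \eqref{eq:folner} show that (b) fails with probability at most $t$.

If $\sigma$ is good, then $\Phi(\sigma)=\bigl(c(c(\sigma)_I)\bigr)_{I}$ apart from the top entry, which is $c(\sigma)$. So $\Phi(\sigma)$ is determined equivariantly by $c(\sigma)$. Thus $|\Lambda\bs L_i'|$ is at most the number of orbits with label at most $t$ plus the number of orbits that are not good. Its expectation is therefore at most $4t\cdot b\,[\Gamma:\Lambda]$, and some choice of labels satisfies this bound.
\end{proof}

\section{Application to homology growth}\label{sec:growth}

We first turn dominations into homotopy equivalences, in the spirit of Wall \cite{Wall}. The \emph{norm} of a cellular map or homotopy is the $\ell^2$-operator norm of the induced map on cellular chains, which we denote by the same letter.

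\begin{lemma}[from dominations to rebuildings]\label{lemma:domination}
Let $Y$ be a CW complex and let $E$ be a finite CW complex. Let $u\colon Y^{(n)}\to E$ and $v\colon E\to Y$ be maps, and let $P$ be a homotopy from the inclusion $Y^{(n)}\to Y$ to $vu$. Then there are a CW complex $Y'$ with at most $|E|$ cells in each dimension $\le n$ and mutually inverse homotopy equivalences $g\colon Y\to Y'$ and $h\colon Y'\to Y$, such that $P$ extends to a homotopy from $\id_Y$ to $hg$.

If $\partial^E,u,v,P$ have norm at most $Q\ge2$, then $\partial^{Y'},g,h$ have norm at most $Q^{c}$ in degrees $\le n$, where $c$ depends only on $n$.
\end{lemma}

\begin{proof}
Replace $E$ by $E^{(n)}$. Let $E^+$ be the pushout of $E\xleftarrow{u}Y^{(n)}\hookrightarrow Y$, with canonical map $g\colon Y\to E^+$. Its $n$-skeleton is $E$. Extend $P$ to a homotopy of $Y$ that starts at the identity. The end map agrees with $vu$ on $Y^{(n)}$, so it equals $hg$ for an extension $h\colon E^+\to Y$ of $v$.

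We now enlarge $E^+$ to $Y'$, while extending $h$ and constructing a homotopy $S$ from the identity to $gh$. Suppose that $S$ is defined on the $(j-1)$-skeleton and that $h$ is defined on the $j$-skeleton. For each $j$-cell $e$, including those added in the previous step, attach a $(j+1)$-cell $[0,1]\times e$. The attaching map is the identity on $\{0\}\times e$, is $gh$ on $\{1\}\times e$, and is $S$ on $[0,1]\times\partial e$. This extends $S$ over $e$. Extend $h$ over the new cell by
\[
 h(S(s,x))\coloneqq P(s,h(x)).
\]
This is compatible with the attaching map, since $P$ runs from $\id_Y$ to $hg$. Doing this for $j=0,1,2,\dots$ yields $Y'$, and the homotopies $P$ and $S$ show that $g$ and $h$ are homotopy inverse.

By induction, the number of $j$-cells of $Y'$ is the number of cells of $E^+$ of dimension at most $j$. On chains, $S$ maps the basis of cells injectively to basis elements, and
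\[
 \partial(Se)=ghe-e-S\partial e,\qquad h(Se)=Phe.
\]
As $g=u$ in degrees $\le n$, the norm bounds follow by induction on the degree.
\end{proof}

\begin{thm}\label{thm:growth}
The conclusions (1)--(3) of Theorem~\ref{thm:main:growth} hold for every residually finite group $\Gamma$ with large amenable systems.
\end{thm}

\begin{proof}
Let $M$ be a cocompact free $\Gamma$-CW complex and let $\varepsilon>0$. Map $M$ to a complex $L$ with large amenable systems, and then choose $N$ large. By Proposition~\ref{prop:collapse}, for all large $i$ there is a $\Gamma_i$-map $M\to L_i'$ to a free $\Gamma_i$-$\Delta$-complex whose quotient $E_i\coloneqq\Gamma_i\bs L_i'$ satisfies
\[
 |E_i|\le\varepsilon\,[\Gamma:\Gamma_i].
\]

(1) Take $M=\EE^{(n)}$, where $\EE$ is a model for $E\Gamma$ with cocompact $n$-skeleton. As $L_i'$ is free, there is a $\Gamma_i$-map $L_i'\to\EE$, and the composite $M\to L_i'\to\EE$ is $\Gamma_i$-homotopic to the inclusion. Pass to quotients and apply Lemma~\ref{lemma:domination} to $Y=\Gamma_i\bs\EE$.

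(2), (3) Put $r=n$ in (2) and $r=n+1$ in (3). Let $C$ be a free $\Z\Gamma$-resolution of $\Z$ whose subcomplex $C_{\le r}$ is finitely generated. Choose an augmentation-preserving chain map from $C$ to the cellular chain complex of $E\Gamma$. It maps $C_{\le r}$ into $C_*(M)$ for some cocompact subcomplex $M$. We obtain augmentation-preserving $\Z\Gamma_i$-chain maps
\[
 C_{\le r}\longrightarrow C_*(M)\longrightarrow C_*(L_i')\longrightarrow C,
\]
where the last one exists because $C_*(L_i')$ is free. The composite is chain homotopic to the inclusion.

After tensoring over $\Z\Gamma_i$ with $\K$, the inclusion is surjective on $H_n$. Hence $H_n(\Gamma_i,\K)$ is a quotient of $H_n(E_i,\K)$, and its dimension is at most $|E_i|$. This proves (2).

If $r=n+1$, the inclusion induces an isomorphism on $H_n$ after tensoring with $\Z$. Hence $H_n(\Gamma_i,\Z)$ is a direct summand of $H_n(E_i,\Z)$. The torsion subgroup of the latter is that of the cokernel of the boundary matrix $\partial_{n+1}$ of $E_i$. Its order divides every minor whose size is the rank of this matrix. Each column has $\ell^1$-norm at most $n+2$, so Hadamard's inequality gives
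\[
 \log|H_n(\Gamma_i,\Z)_{\mathrm{tors}}|\le|E_i|\cdot\log(n+2)\le\varepsilon\,[\Gamma:\Gamma_i]\log(n+2).\qedhere
\]
\end{proof}

\section{\texorpdfstring{Application to the cheap $\alpha$-rebuilding property}{Application to the cheap alpha-rebuilding property}}\label{sec:app}

For polynomial norm bounds, we need a property that can be passed from the subgroups in a system to $\Gamma$, although these subgroups need not be finitely presented.

A non-empty finite right $\Gamma$-set $\Omega$ is \emph{$(S,\delta)$-free} if each element of the finite set $S\subseteq\Gamma\setminus\{1\}$ fixes at most $\delta|\Omega|$ points. A statement holds for \emph{all sufficiently free} $\Omega$ if it holds for all $(S,\delta)$-free $\Omega$, for some $S$ and some $\delta>0$. For a free $\Gamma$-CW complex $M$, put $M_\Omega\coloneqq\Omega\times_\Gamma M$.

\begin{defi}[thin]
A $\Gamma$-map $f\colon M\to M'$ of cocompact free $\Gamma$-CW complexes is \emph{thin} if there is $\kappa\ge1$ with the following property. For every $T\ge1$ and all sufficiently free $\Omega$ (depending on $T$), there are a CW complex $E$, maps $u\colon M_\Omega\to E$ and $v\colon E\to M'_\Omega$, and a homotopy $P$ from $f_\Omega$ to $vu$, such that
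\[
 |E|\le\kappa|\Omega|/T
 \qquad\text{and}\qquad
 \|\partial^E\|,\|u\|,\|v\|,\|P\|\le\kappa T^\kappa .
\]
A free $\Gamma$-CW complex is \emph{thin} if each cocompact subcomplex has a thin inclusion into some cocompact subcomplex. The group $\Gamma$ is \emph{thin} if every cocompact free $\Gamma$-CW complex admits a $\Gamma$-map to a thin complex.
\end{defi}

\begin{remark}\label{rem:thin}
An equivariant map or homotopy of cocompact free complexes induces maps over $\Omega$ whose norms are bounded independently of $\Omega$. Hence thin maps stay thin under $\Gamma$-homotopy and under composition with $\Gamma$-maps on either side. Any two $\Gamma$-maps from a free complex to $E\Gamma$ are $\Gamma$-homotopic. It follows that if $\Gamma$ is thin, then every model for $E\Gamma$ is thin.

Disjoint unions of thin complexes are thin. So is the complex $\Gamma\times_AW$ induced from a thin $A$-complex $W$, because $(\Gamma\times_AW)_\Omega=\Omega\times_AW$. By the bar construction, every cocompact free $\Gamma$-complex maps to $\Gamma\times_AEA$ for some finitely generated subgroup $A$. Therefore directed unions of thin groups are thin.
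\end{remark}

\begin{lemma}\label{lemma:thin-careb}
Let $\alpha\ge1$. A thin, residually finite group $\Gamma$ of type $F_\alpha$ has the cheap $\alpha$-rebuilding property.
\end{lemma}

\begin{proof}
Choose a model $\EE$ for $E\Gamma$ with cocompact $\alpha$-skeleton and, using elementary expansions, with cells in every dimension $\le\alpha$. The inclusion of $\EE^{(\alpha)}$ into some cocompact subcomplex is thin. Given $T$, let $(S,\delta)$ be as in the definition. The subgroups $\Lambda$ for which $\Omega=\Lambda\bs\Gamma$ is $(S,\delta)$-free form a Farber neighbourhood. For such $\Lambda$, the complex $Y=\Lambda\bs\EE$ has at least $|\Omega|$ cells in each dimension $\le\alpha$. Lemma~\ref{lemma:domination} therefore gives an $\alpha$-rebuilding of $Y$ of quality $(T,\kappa')$, with $\kappa'$ independent of $T$ and $\Lambda$.
\end{proof}

The next statement is a variant of the bootstrapping theorems in \cite{ABFG,LLMSU24}, without finiteness conditions on the stabilisers. We prove it in Appendix~\ref{sec:proofs}.

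\begin{prop}\label{prop:bootstrap}
Let $Z$ be a $\Gamma$-$\Delta$-complex in which all stabilisers of simplices are thin, and let $\EE$ be a model for $E\Gamma$. Then $Z\times\EE$ is thin.
\end{prop}

The quotient in the following proof is an analogue of Dwyer's subgroup decomposition \cite{Dwyer}.

\begin{cor}[transport through systems]\label{cor:transport}
Suppose that every cocompact free $\Gamma$-CW complex maps equivariantly to a cocompact free $\Gamma$-$\Delta$-complex with a system of thin subgroups. Then $\Gamma$ is thin. In particular, a group with a thin normal subgroup is thin.
\end{cor}

\begin{proof}
Let $(A_\sigma)_\sigma$ be such a system on $L$. Since $A_{a\sigma}=A_\sigma$ for $a\in A_\sigma$, the sets $A_\sigma\cdot\sigma$ partition the simplices of $L$. This partition is $\Gamma$-invariant and compatible with the face maps, so its classes form a $\Gamma$-$\Delta$-complex $Z$. As $L$ is free, the class of $\sigma$ has stabiliser $A_\sigma$. Now $L$ maps equivariantly to $Z\times\EE$, which is thin by Proposition~\ref{prop:bootstrap}. For a normal subgroup, use Remark~\ref{rem:simplicial} and the constant system.
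\end{proof}

\begin{lemma}\label{lemma:EA}
Non-trivial, torsion-free, elementary amenable groups are thin.
\end{lemma}

\begin{proof}
We start with $\Z$ acting on $\R$, as in \cite[Lemma~10.10]{ABFG}. The graph $\R_\Omega$ is a union of circles with $|\Omega|$ edges in total. Let $m\coloneqq\lceil T\rceil$. If $\Omega$ is sufficiently free, the circles of length less than $m$ contain at most $|\Omega|/T$ edges; we leave them unchanged. Cut the other circles into arcs of length between $m$ and $2m$. Let $u\colon\R_\Omega\to E$ collapse all but the last edge of each arc, let $v$ stretch this edge over the arc, and let $P$ slide the collapsed vertices back to the start of their arc. Then $|E|\le4|\Omega|/T$, and all norms are at most $2m\le4T$. Thus $\Z$ is thin.

By Corollary~\ref{cor:transport}, non-trivial torsion-free abelian groups are thin. Every elementary amenable group arises from finite and abelian groups by a transfinite sequence of extensions and directed unions \cite{Chou}, and we induct along this hierarchy. Directed unions are covered by Remark~\ref{rem:thin}. If a torsion-free group is an extension with non-trivial kernel, then the kernel is thin by induction, and Corollary~\ref{cor:transport} applies. If the kernel is trivial, there is nothing to prove.
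\end{proof}

\begin{thm}\label{thm:careb}
Let $\Gamma$ be a virtually torsion-free, inner-amenable group whose non-trivial, finitely generated, torsion-free, amenable subgroups are thin. This is the case if these subgroups are elementary amenable. Then $\Gamma$ is thin. If $\Gamma$ is also residually finite and of type $F_\alpha$ with $\alpha\ge1$, then it has the cheap $\alpha$-rebuilding property.
\end{thm}

\begin{proof}
Let $\Gamma'$ be a torsion-free normal subgroup of finite index. Theorem~\ref{thm:structure} provides systems $(A_\sigma)_\sigma$ of finitely generated amenable subgroups with $|A_\sigma|>[\Gamma:\Gamma']$. Then $(A_\sigma\cap\Gamma')_\sigma$ is a system of non-trivial, finitely generated, torsion-free, amenable subgroups. The claims now follow from Corollary~\ref{cor:transport} and Lemmas~\ref{lemma:EA} and~\ref{lemma:thin-careb}.
\end{proof}

\section{Groups without the cheap 1-rebuilding property}\label{sec:counter}

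Polynomial norm bounds force a rebuilding to use only short relations. They therefore fail for groups that, at very large scales, cannot be distinguished from HNN extensions over comparatively small finite groups.

\begin{prop}[an obstruction]\label{prop:obstruction}
Let $\Gamma$ be a residually finite group with finite generating set $S$. For each $k$, let $G_k$ be an HNN extension of a group $V_k$ along a finite proper subgroup $C_k$. Suppose that $G_k$ is generated by $S$, that the identity of $S$ extends to an epimorphism $G_k\to\Gamma$, and that:
\begin{enumerate}[(1)]
\item $V_k$ embeds into $\Gamma$;
\item every word of length at most $R_k$ that is trivial in $\Gamma$ is trivial in $G_k$, where $\log R_k/\log(2|C_k|)\to\infty$.
\end{enumerate}
Then $\Gamma$ does not have the cheap $1$-rebuilding property.
\end{prop}

\begin{proof}
Assume that $X$ and $\kappa$ witness the cheap $1$-rebuilding property, and let $b\coloneqq|X^{(1)}|$. Choose a maximal tree in $X$, and label the other edges by words in $S$ that represent them in $\Gamma$. Let $D$ bound the lengths of these words. The labels define homomorphisms $\pi_1(X^{(1)})\to G_k$. They are surjective for large $k$: each $s\in S$ is a fixed product of labels in $\Gamma$, and by (2) these finitely many relations eventually hold in $G_k$. Put
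\[
 T\coloneqq4\kappa b\,|C_k|,\qquad Q\coloneqq\exp(\kappa)\,T^\kappa,\qquad R\coloneqq(1+Q)^4.
\]
By (2), we can fix $k$ so large that, in addition, $DR\le R_k$.

Let $\Lambda$ be a term of a residual chain, of index $d$, with corresponding covering $Y\to X$ and preimage $\Lambda_k\subseteq G_k$. Taking $\Lambda$ deep enough, we may assume that:
\begin{itemize}
\item $Y$ has a $1$-rebuilding $(Y',g,h,P)$ of quality $(T,\kappa)$;
\item $\Lambda$ contains no non-trivial element of length at most $DR$;
\item the image of $V_k$ in $\Gamma/\Lambda$ has at least $2|C_k|$ elements.
\end{itemize}
The quotient of the Bass--Serre tree of $G_k$ by $\Lambda_k$ is a connected graph with at least $d/|C_k|$ edges and at most $d/(2|C_k|)$ vertices. Its fundamental group is a quotient of $\Lambda_k$, so
\begin{equation}\label{eq:lower}
 \dim_\Q H_1(\Lambda_k,\Q)\ge\frac d{2|C_k|}.
\end{equation}

Let $Z_1$ be the space of rational cellular $1$-cycles of $Y$, and let $Z_R$ be the subspace spanned by the closed edge paths of length at most $R$. The epimorphism $\pi_1(Y^{(1)})\to\Lambda_k$ induces a surjection $Z_1\to H_1(\Lambda_k,\Q)$. A closed path of length at most $R$ spells a word of length at most $DR$ that represents an element of the normal subgroup $\Lambda$. This word is trivial in $\Gamma$, and hence in $G_k$. Thus the surjection factors through $Z_1/Z_R$.

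On $0$-chains, we have $\partial P=hg-\id$. So for each edge $e$ of $Y$, the chain
\[
 z_e\coloneqq e-hge+P\partial e
\]
is an integral cycle, and $\|z_e\|_1\le\|z_e\|_2^2\le(1+Q^2+2Q)^2=R$. An integral cycle in a graph is a sum of closed paths whose lengths add up to its $\ell^1$-norm. Therefore $z_e\in Z_R$. For any cycle $z=\sum_e\lambda_ee$, we obtain
\[
 z-hgz=\sum_e\lambda_ez_e\in Z_R.
\]
Consequently, the dimension of $Z_1/Z_R$ is at most the number of edges of $Y'$. This number is at most $\kappa bd/T=d/(4|C_k|)$, which contradicts \eqref{eq:lower}.
\end{proof}

Our first example is a variant of the elementary amenable lacunary hyperbolic groups of Ol'shanskii, Osin and Sapir \cite{OOS}.

\begin{example}[an amenable group]\label{ex:amenable}
Let $S=\{a,t\}$ and write $a_j\coloneqq t^jat^{-j}$. We inductively construct HNN extensions $G_k$ with stable letter $t$ and finite groups
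\[
 C_k=\langle a_0,\dots,a_{k-1}\rangle\subsetneq V_k=\langle a_0,\dots,a_k\rangle.
\]
We start with $G_0=\langle a,t\mid a^2\rangle$ and $C_0=1$. Put $R_k\coloneqq(2|C_k|)^k$.

Suppose that $G_k$ is given. Since $a_k\notin C_k$, Britton's lemma shows that $a_{k+1}\notin V_k$. The group $G_k$ is virtually free, so it has a finite quotient $\varphi_k\colon G_k\to Q_k$ that is injective on $V_k\cup\{a_{k+1}\}$ and on the ball of radius $R_k$. For $k\ge1$, we also require that the map $G_k\to Q_{k-1}$ from the previous step factors through $\varphi_k$. Put
\[
 C_{k+1}\coloneqq\varphi_k(V_k)\ \subsetneq\ V_{k+1}\coloneqq\varphi_k\bigl(\langle a_0,\dots,a_{k+1}\rangle\bigr).
\]
Let $G_{k+1}$ be the HNN extension of $V_{k+1}$ in which $t$ acts on $C_{k+1}$ as conjugation by $\varphi_k(t)$. It is generated by $a\coloneqq\varphi_k(a_0)$ and $t$ and has the required form. Moreover, $\varphi_k$ factors as $G_k\to G_{k+1}\to Q_k$, where the first map is the identity on $S$.

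Let $\Gamma$ be the direct limit of the $G_k$. Every $\varphi_k$ factors through $\Gamma$. Hence $G_k\to\Gamma$ is injective on $V_k$ and on the ball of radius $R_k$, and $\Gamma$ is residually finite. By Proposition~\ref{prop:obstruction}, $\Gamma$ does not have the cheap $1$-rebuilding property.

Any finitely many of the $a_j$ lie in a conjugate of some $V_k$. So the normal closure of $a$ is locally finite, and the quotient by it is $\Z$. Thus $\Gamma$ is infinite and elementary amenable.
\end{example}

The second example uses a central extension of the lamplighter group of the kind introduced by Hall \cite{Hall}.

\begin{example}[a non-amenable group with infinite centre]\label{ex:centre}
For $k\ge1$, let $n_k\coloneqq3^{k^2}$. Let $W$ and $C$ be $\F_2$-vector spaces with bases $(w_i)_{i\in\Z}$ and $(c_k)_{k\ge1}$. Define a bilinear map $\beta\colon W\times W\to C$ by
\[
 \beta(w_i,w_j)\coloneqq
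 \begin{cases}
  c_k&\text{if }j-i\equiv n_k\pmod{3n_k},\\
  0&\text{if there is no such }k.
 \end{cases}
\]
The $3$-adic valuation of $j-i$ determines $k$, so $\beta$ is well defined. Let $H$ be the set $W\times C$ with the product
\[
 (w,c)(w',c')=\bigl(w+w',\,c+c'+\beta(w,w')\bigr).
\]
Let $A\coloneqq H\rtimes\langle t\rangle$, where $t$ has infinite order, shifts the $w_i$ and fixes $C$. The elements $a_i\coloneqq(w_i,0)$ satisfy $[a_0,a_{n_k}]=c_k$, so $A$ is generated by $a_0$ and $t$.

The subgroup $C$ is central, and $A/C\cong\Z/2\wr\Z$ is residually finite \cite{Gruenberg}. Reducing the indices $i$ and the exponent of $t$ modulo $3n_k$, and keeping only the $c_k$-coordinate of $C$, defines a finite quotient of $A$. These quotients separate the elements of $C$. Hence $A$ is residually finite.

Put $V\coloneqq A\times\langle z\rangle$ with $z$ of infinite order, $C_k\coloneqq\langle c_1,\dots,c_k\rangle$, and
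\[
 \Gamma\coloneqq\langle V,s\mid[s,C]=1\rangle,\qquad
 G_k\coloneqq\langle V,s\mid[s,C_k]=1\rangle.
\]
Then $C$ is central in $\Gamma$, and any atomless mean on $C$ shows that $\Gamma$ is inner-amenable. The quotient $\Gamma/C\cong(V/C)*\Z$ is non-amenable and residually finite \cite{Gruenberg}. The retraction $\Gamma\to V$ that kills $s$ is injective on $C$. So $\Gamma$ embeds into $V\times\Gamma/C$ and is residually finite.

We check condition (2) of Proposition~\ref{prop:obstruction} for $S=\{a_0,t,z,s\}$ and $R_k\coloneqq n_k$. If a word in $a_0,t,z$ of length at most $n_k$ represents an element of $C$, then this element is a product of elements $a_i^{\pm1}$ with $|i|\le n_k$. Since $2n_k<n_{k+1}$, it lies in $C_k$. Now consider a word in $S$ of length at most $n_k$ that is trivial in $\Gamma$. By Britton's lemma, it reduces to a word that is trivial in $V$ by successively replacing subwords $s^{\pm1}us^{\mp1}$ with $u$, where $u$ is a word in $a_0,t,z$ representing an element of $C$. Each step shortens the word, so each $u$ lies in $C_k$, and each step is valid in $G_k$. Finally,
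\[
 \frac{\log R_k}{\log(2|C_k|)}=\frac{k^2\log3}{(k+1)\log2}\longrightarrow\infty.
\]
Thus $\Gamma$ does not have the cheap $1$-rebuilding property.
\end{example}

\begin{remark}
In Example~\ref{ex:centre}, the group $V$ has the cheap $1$-rebuilding property: it has a normal subgroup $\Z$, so Corollary~\ref{cor:transport} and Lemma~\ref{lemma:thin-careb} apply. The group $\Gamma$ acts cocompactly on a tree whose vertex stabilisers are conjugate to $V$ and whose edge stabiliser $C$ is infinite. Therefore the criterion \cite[Example~10.12]{ABFG}, in the form quoted in \cite[Proposition~6.2]{Uschold}, and its consequence \cite[Lemma~6.3]{Uschold} need more than infiniteness of the edge stabilisers. To rebuild over an edge, one has to control a homotopy on the vertices of the edge space, and a $0$-rebuilding gives no such control.

The example relies on an infinite locally finite edge stabiliser, which cannot occur in the virtually torsion-free setting of \cite[Theorem~1.2]{Uschold}. Our proofs do not use these criteria.
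\end{remark}

\section{Generalisations and Outlook}\label{sec:outlook}

Inner amenability entered the proof of Theorem~\ref{thm:main:growth} only through Theorem~\ref{thm:structure}. There are other sources of large amenable systems.

\begin{cor}\label{cor:actions}
Let $\Gamma$ be a residually finite group that
\begin{enumerate}[(a)]
\item has an infinite amenable normal subgroup, or
\item acts on a contractible simplicial complex $Z$ such that the pointwise stabiliser of every simplex is infinite and amenable.
\end{enumerate}
Then the conclusions (1)--(3) of Theorem~\ref{thm:main:growth} hold for $\Gamma$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:growth}, it suffices to construct large amenable systems. In case (a), take the constant system. In case (b), a complex $L_0$ as in Remark~\ref{rem:simplicial} admits a $\Gamma$-map to $Z$. Since $L_0$ is free and cocompact, this map has an equivariant simplicial approximation on an iterated barycentric subdivision. Let $A_\sigma$ be the pointwise stabiliser of the image of $\sigma$.
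\end{proof}

Case (b) covers graphs of infinite amenable groups. For these, Li, Löh, Moraschini, Sauer and Uschold proved vanishing of torsion growth along residual chains when the edge groups are elementary amenable of type $FP_\infty$ and the vertex groups satisfy suitable finiteness properties \cite{LLMSU24}. They noted that no such combination theorem was known for general amenable stabilisers.

Theorem~\ref{thm:careb} reduces the remaining case of \cite[Question~1.4]{Uschold} to a question about amenable groups.

\begin{question}\label{q:remaining}
Is every non-trivial, finitely generated, torsion-free, residually finite, amenable group thin?
\end{question}

A positive answer would remove the hypothesis on amenable subgroups from Theorem~\ref{thm:main:careb}. For $\alpha=1$ and non-amenable $\Gamma$, that hypothesis is already known to be unnecessary \cite[Theorem~1.2]{Uschold}. We also do not know whether groups as in Theorem~\ref{thm:main:counter} can be finitely presented.

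\appendix

\section{Proofs of Section~\ref{sec:app}}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:bootstrap}]
We show by induction on $p$ that $W_p\coloneqq Z^{(p)}\times\EE$ is thin. Let $F\coloneqq\coprod_\sigma\Gamma\times_{\Gamma_\sigma}\EE$, where $\sigma$ runs through representatives of the orbits of $p$-simplices. By Remark~\ref{rem:thin}, $F$ is thin. For $p=0$, we have $W_0=F$. For $p\ge1$, we have
\[
 W_p=W_{p-1}\cup_\varphi(D\times F),
\]
where $D$ is the $p$-simplex and $\varphi\colon\partial D\times F\to W_{p-1}$ is a $\Gamma$-map. We view $D$ as the cone on $\partial D$ and write its points as $r\theta$, with $r\in[0,1]$ and $\theta\in\partial D$.

A cocompact subcomplex of $W_p$ lies in $V\coloneqq V_1\cup_\varphi(D\times F_1)$, for cocompact subcomplexes $F_1\subseteq F$ and $V_1\subseteq W_{p-1}$. Choose a thin inclusion $F_1\subseteq F_2$ in $F$. Enlarge $V_1$ so that it contains $\varphi(\partial D\times F_2)$, and then choose a thin inclusion $V_1\subseteq V_2$ in $W_{p-1}$. We claim that the inclusion of $V$ into $V^+\coloneqq V_2\cup_\varphi(D\times F_2)$ is thin.

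Fix $T$ and a sufficiently free $\Omega$, which we omit from the notation. Let $(E_F,u_F,v_F,P_F)$ and $(E_V,u_V,v_V,P_V)$ be the data for the two thin inclusions. Put
\[
 \psi\coloneqq\varphi\circ(\id\times v_F),\qquad
 U\coloneqq V_1\cup_\psi(D\times E_F),\qquad
 E\coloneqq E_V\cup_{u_V\psi}(D\times E_F).
\]
Then $|E|=|E_V|+|E_F|$, as required.

Define a homotopy $H_s\colon V\to V^+$ as the inclusion on $V_1$ and by
\[
 H_s(r\theta,x)\coloneqq
 \begin{cases}
  \bigl(\tfrac{r}{1-s/2}\,\theta,\ P_F(s,x)\bigr)&\text{if }r\le1-s/2,\\
  \varphi\bigl(\theta,P_F(2-2r,x)\bigr)&\text{if }r\ge1-s/2.
 \end{cases}
\]
Then $H_0$ is the inclusion and $H_1=ba$. Here, $a\colon V\to U$ is given by the formula for $H_1$ with $u_F(x)$ in place of $P_F(1,x)$ in the first line. The map $b\colon U\to V^+$ is the inclusion on $V_1$ and $\id\times v_F$ on $D\times E_F$.

Define a homotopy $H_s'\colon U\to V^+$ as $P_V(s,\cdot)$ on $V_1$ and by
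\[
 H'_s(r\theta,y)\coloneqq
 \begin{cases}
  \bigl(\tfrac{r}{1-s/2}\,\theta,\ v_F(y)\bigr)&\text{if }r\le1-s/2,\\
  P_V\bigl(2r-2+s,\psi(\theta,y)\bigr)&\text{if }r\ge1-s/2.
 \end{cases}
\]
Then $H_0'=b$ and $H_1'=vu'$. Here, $u'\colon U\to E$ is $u_V$ on $V_1$ and the identity on $D\times E_F$. The map $v\colon E\to V^+$ is $v_V$ on $E_V$ and is given by the formula for $H_1'$ on $D\times E_F$.

Put $u\coloneqq u'a$. The concatenation of $H$ and $H'\circ a$ is a homotopy from the inclusion to $vu$. All these maps and homotopies are cellular. On the cells that involve $D$, they induce
\begin{align*}
 a(D\times e)&=D\times u_Fe\pm\varphi(\partial D\times P_Fe),
 &H(D\times e)&=\pm D\times P_Fe,\\
 v(D\times e)&=D\times v_Fe\pm P_V\psi(\partial D\times e),
 &H'(D\times e)&=0,\\
 \partial^E(D\times e)&=u_V\psi(\partial D\times e)\pm D\times\partial e.
\end{align*}
On the other cells, they are given by inclusions, by zero, or by the data for $V_1\subseteq V_2$. The norm of $\varphi$ is bounded independently of $T$ and $\Omega$. Hence all norms are bounded by a fixed polynomial in $T$, which proves the claim.
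\end{proof}

\section{\texorpdfstring{Cheap $\alpha$-rebuilding property}{Cheap alpha-rebuilding property}}\label{sec:careb}

The following definitions are taken from \cite[Definitions~1 and~2, Section~10.1]{ABFG}.

\begin{defi}[Farber sequences and neighbourhoods]
A sequence $(\Gamma_i)_{i\in\N}$ of finite index subgroups of $\Gamma$ is a \emph{Farber sequence} if, for each $\gamma\ne1$, the proportion of cosets of $\Gamma_i$ that are fixed by $\gamma$ tends to zero. Examples are the \emph{residual chains}: descending sequences of finite index normal subgroups with trivial intersection.

For finitely generated $\Gamma$, a \emph{Farber neighbourhood} is a conjugation-invariant set of finite index subgroups that contains all but finitely many terms of each Farber sequence. (The openness required in \cite{ABFG} is automatic in this case.)
\end{defi}

\begin{defi}[rebuildings and their quality]
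Let $Y$ be a CW complex with finite $\alpha$-skeleton. An \emph{$\alpha$-rebuilding} of $Y$ consists of a CW complex $Y'$ with finite $\alpha$-skeleton, cellular maps $g\colon Y^{(\alpha)}\to Y'^{(\alpha)}$ and $h\colon Y'^{(\alpha)}\to Y^{(\alpha)}$, and a cellular homotopy $P\colon[0,1]\times Y^{(\alpha-1)}\to Y^{(\alpha)}$ from the inclusion to $hg$. In addition, the restriction of $gh$ to $Y'^{(\alpha-1)}$ must be homotopic to the inclusion within $Y'^{(\alpha)}$.

The rebuilding has \emph{quality $(T,\kappa)$} if, for each $j\le\alpha$, the number of $j$-cells of $Y'$ is at most $\kappa/T$ times that of $Y$, and the induced maps on cellular chains satisfy
\[
 \|g_j\|,\ \|h_j\|,\ \|P_{j-1}\|,\ \|\partial^{Y'}_j\|\ \le\ \exp(\kappa)\,T^\kappa.
\]
\end{defi}

\begin{defi}[cheap $\alpha$-rebuilding property]
Let $\alpha\ge1$. A residually finite group $\Gamma$ has the \emph{cheap $\alpha$-rebuilding property} if there are a $K(\Gamma,1)$-complex $X$ with finite $\alpha$-skeleton and a constant $\kappa\ge1$ as follows. For each $T\ge1$, the coverings of $X$ that belong to the subgroups in some Farber neighbourhood all have $\alpha$-rebuildings of quality $(T,\kappa)$.
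\end{defi}

\end{document}
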